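\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\epsilon{\varepsilon}

\begin{document}

\title{\bf A short proof of convergence for reaction diffusion equations with forced speed in dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $u_t-u_{xx}=f(x-ct,u)$ on the real line, for a population whose favourable habitat is bounded and moves at speed $c$. Bouhours and Nadin proved, without any KPP assumption, that every solution with a compactly supported initial datum converges to $0$ or to a travelling wave, and that waves exist for small $c$ but not for large $c$.

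\noindent We give short and elementary proofs of both theorems. The main step compares the solution with itself, at two times when its weighted slope at one fixed point takes the same value. This requires only integration by parts and Gronwall's lemma. The proofs use no $\omega$-limit set, no compactness of the orbit, no spectral theory and no zero number.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation: persistence in a moving habitat}

The effect of a shifting climate on a population of density $u$ can be modelled by
\be\label{P}\tag{$P$}
\begin{cases}
u_t-u_{xx}=f(x-ct,u), & x\in\R,\ t>0,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\ee
where $c$ is the speed of the shift. Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ} studied this model in the KPP case, in which $f(z,s)/s$ decreases with $s$. There the sign of a principal eigenvalue decides between survival and extinction. Berestycki and Rossi \cite{BR} obtained analogous results in higher dimensions.

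Without the KPP assumption several travelling waves may coexist, and one has to show that a solution cannot drift for ever among them. Bouhours and Nadin \cite{BN} proved this when the favourable zone is bounded. An unbounded zone, with a monostable growth term, was later treated by Bouhours and Giletti \cite{BG}. The purpose of this paper is to simplify the proofs of the two main theorems of \cite{BN}.

\subsection{Framework}

We work under the hypotheses of \cite{BN}. The function $f:\R\times[0,\infty)\to\R$ is measurable in its first variable, and there are positive constants $L,M,R,\delta$ such that
\begin{gather}
f(z,0)=0\quad\text{for all } z\in\R,\label{f0}\\
s\mapsto f(z,s)\text{ is $L$-Lipschitz and of class $C^1$, uniformly in } z\in\R,\label{flip}\\
f(z,s)\le0\quad\text{for } z\in\R,\ s\ge M,\label{fM}\\
f(z,s)\le-\delta s\quad\text{for } |z|>R,\ 0<s<M.\label{fR}
\end{gather}
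The uniform $C^1$ regularity is needed only in the form $\sup_z|f_s(z,s)-f_s(z,0)|\to0$ as $s\to0^+$. For the existence of waves we also assume that
\be\label{fE}
\int_\R\Big(\frac{\phi_z^2}{2}-F(z,\phi)\Big)dz<0\quad\text{for some nonnegative }\phi\in H^1(\R),
\ee
where $F(z,s)=\int_0^sf(z,r)\,dr$. Densities and test functions are nonnegative, as in \cite[Remark 2.3]{BN}. The values of $f$ for $s<0$ are therefore irrelevant, and we set them equal to $0$.

We write $L^2_c$, $H^1_c$, $H^2_c$ for the Lebesgue and Sobolev spaces on $\R$ with measure $e^{cz}dz$. The symbol $\|\cdot\|$ denotes the norm of the unweighted space $L^2(\R)$.

\subsection{Main results}

In the moving frame $z=x-ct$, problem \eqref{P} reads
\be\label{Pt}\tag{$\tilde P$}
u_t-u_{zz}-cu_z=f(z,u),\qquad u(0,\cdot)=u_0.
\ee
A travelling wave is a solution $U\not\equiv0$ of
\be\label{S}\tag{$S$}
-U''-cU'=f(z,U)\ \text{ a.e. in }\R,\qquad U\ge0,\qquad U(\pm\infty)=0,
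\ee
with $U\in W^{2,1}_{\rm loc}(\R)$. The following statements contain Theorems 1.1 and 1.2 of \cite{BN}.

\begin{Th}\label{waves}
Assume \eqref{f0}--\eqref{fE} and let $\overline c=2\sqrt L$. There is $\underline c\in(0,\overline c\,]$ such that
\begin{itemize}
\item if $0\le c<\underline c$, there exists a travelling wave $U_c\in H^2_c$;
\item if $c\ge\overline c$, the only solution of \eqref{S} is $0$.
\end{itemize}
\end{Th}

\begin{Th}\label{conv}
Assume \eqref{f0}--\eqref{fR} and let $c\in\R$. Let $u_0\in H^2(\R)$ be nonnegative and compactly supported. Then \eqref{Pt} has a unique solution $u$ that is bounded on bounded time intervals. It belongs to $C([0,\infty);H^2_c)\cap C^1([0,\infty);L^2_c)$, and $u(t,\cdot)$ converges in $H^2_c$ to a solution of \eqref{S} as $t\to+\infty$.
\end{Th}

The solution of \eqref{P} is $u(t,x-ct)$. In particular it lies in $L^2(0,T;H^1_c)$, with time derivative in $L^2(0,T;L^2_c)$, for every $T>0$.

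Theorem \ref{conv} is the deeper result, and its proof rests on one estimate. Let $v=e^{cz/2}u$ and $p(t)=v_z(t,-\rho)$, where $\rho$ is large and fixed. We show that, for all large $t$ and $\tau$,
\[
\|v(t)-v(\tau)\|_{H^2}\le C\big(|p(t)-p(\tau)|+\|v_t(t)\|+\|v_t(\tau)\|\big).
\]
Since $\|v_t\|\to0$, it suffices to prove that the scalar function $p$ converges. If $p$ oscillated, it would take the same values again at arbitrarily late times. The same estimate would then give a gradient inequality for the energy, and this inequality forbids oscillation.

\bigskip
\noindent\textbf{Organisation of the paper}

\medskip
\noindent Section \ref{sec:waves} introduces the energy and deduces Theorem \ref{waves} from Theorem \ref{conv}. Section \ref{sec:conv} reviews the earlier methods and proves Theorem \ref{conv}; from Section \ref{sec:waves} it uses only the notation and Lemma \ref{energy}. Section \ref{sec:disc} compares the proofs with those of \cite{BN}.

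\section{The energy and travelling waves}\label{sec:waves}

Exponentially weighted energies go back to Fife and McLeod \cite{FM}, and were used to construct waves by Lucia, Muratov and Novaga \cite{LMN}. Following \cite{BN}, we set
\[
E_c[u]=\int_\R e^{cz}\Big(\frac{u_z^2}{2}-F(z,u)\Big)dz
\]
and remove the weight by the substitution $v=e^{cz/2}u$. This substitution is an isomorphism from $H^k_c$ onto $H^k(\R)$ for $k=0,1,2$. It turns \eqref{Pt} into
\be\label{eqv}
v_t=v_{zz}+g(z,v),\qquad g(z,s):=e^{cz/2}f(z,e^{-cz/2}s)-\frac{c^2}{4}s.
\ee
We have $g(z,0)=0$, and $g(z,\cdot)$ is Lipschitz with constant $\Lambda:=L+c^2/4$. With $G(z,s)=\int_0^sg(z,r)\,dr$, the identity $\int vv_z=0$ gives
\[
E_c[u]=\E[v]:=\int_\R\Big(\frac{v_z^2}{2}-G(z,v)\Big)dz.
\]

\begin{Lemma}\label{energy}
If $v_1,v_2\in H^2(\R)$ and $w=v_1-v_2$, then
\be\label{taylor}
\Big|\E[v_1]-\E[v_2]+\int_\R\big(v_2''+g(z,v_2)\big)w\,dz\Big|\le\frac12\|w'\|^2+\frac\Lambda2\|w\|^2.
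\ee
If $v\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$ solves \eqref{eqv}, then
\be\label{diss}
\frac{d}{dt}\E[v(t)]=-\|v_t(t)\|^2.
\ee
\end{Lemma}

\begin{proof}
For \eqref{taylor}, expand $(v_2'+w')^2$, integrate $v_2'w'$ by parts, and use
\[
|G(z,v_1)-G(z,v_2)-g(z,v_2)w|\le\Lambda w^2/2.
\]
For \eqref{diss}, take $v_1=v(t+h)$ and $v_2=v(t)$. Then $\|w\|=O(h)$ and $\|w'\|^2\le\|w\|\,\|w''\|=o(h)$, so the right-hand side of \eqref{taylor} is $o(h)$.
\end{proof}

The two parts of Theorem \ref{waves} are the next two propositions. Together they force $\underline c\le\overline c$.

\begin{Prop}
There is $\underline c>0$ such that a travelling wave $U_c\in H^2_c$ exists for all $c\in[0,\underline c)$.
\end{Prop}

\begin{proof}
The functional $E_0$ is continuous on $H^1(\R)$. After truncation and mollification, we may therefore assume that the nonnegative function $\phi$ in \eqref{fE} is smooth and compactly supported. Then $c\mapsto E_c[\phi]$ is continuous, hence negative on some interval $[0,\underline c)$. For $c$ in this interval, apply Theorem \ref{conv} with $u_0=\phi$. By \eqref{diss}, the limit $U_c$ satisfies $E_c[U_c]\le E_c[\phi]<0$. Thus $U_c\not\equiv0$.
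\end{proof}

\begin{Prop}
If $c\ge2\sqrt L$, every solution $U$ of \eqref{S} vanishes identically.
\end{Prop}

\begin{proof}
By \eqref{fM} and \eqref{fR}, $(e^{cz}U')'=-e^{cz}f(z,U)\ge0$ for $z>R$. Hence $U'\ge-Ae^{-cz}$ on $(R,\infty)$ for some $A>0$. Integrating from $z$ to $+\infty$ gives $U\le(A/c)e^{-cz}$ there. The nonnegative function $V=e^{cz/2}U$ therefore tends to $0$ at both $+\infty$ and $-\infty$. It is also convex, because
\[
V''=-g(z,V)\ge\Big(\frac{c^2}{4}-L\Big)V\ge0.
\]
Hence $V\equiv0$.
\end{proof}

\section{Convergence of the Cauchy problem}\label{sec:conv}

On a bounded interval, convergence to a single equilibrium was proved by Zelenyak \cite{Z} with an energy method and by Matano \cite{M} with the maximum principle. Arguments that count intersections have been carried over to homogeneous equations on the line, for instance by Du and Matano \cite{DM}. Another route is the abstract theorem of Hale and Raugel \cite{HR}, which requires the linearized operators to have kernels of dimension at most one; see Pol\'a\v{c}ik \cite{Po} for a recent use of normal hyperbolicity on an unbounded domain. Bouhours and Nadin adapt Zelenyak's method. They show that a nontrivial $\omega$-limit set would be a differentiable curve of equilibria, project the solution onto this curve, and invert the linearized operator transversally to it.

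We keep the principle of Zelenyak's method, as presented in \cite{BN}: failure of convergence implies that $\|v_t\|^2$ controls the excess energy. We pass from this to a bound on the length of the trajectory by the classical computation of \L ojasiewicz \cite{Lo}; see \cite[Lemma 1.2.3]{HJ}. Park and Pego \cite{PP} have similarly replaced a spectral analysis by a gradient inequality near a curve of equilibria, for a system of ordinary differential equations. The idea that data at one or two points control a one-dimensional solution is familiar from the theory of determining nodes \cite{K}. The step that appears to be new is to obtain the gradient inequality by comparing the solution with its own future, so that no equilibrium is needed until the last lines of the proof.

\subsection{Bounds on the solution}

Let $S(t)$ be the semigroup of $\partial_{zz}+c\partial_z$, that is
\[
S(t)\varphi(z)=\frac1{\sqrt{4\pi t}}\int_\R e^{-(z+ct-\xi)^2/4t}\varphi(\xi)\,d\xi.
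\]
It preserves positivity and is a contraction on $L^\infty$. It is also a contraction on $L^2_c$, since $e^{cz/2}S(t)e^{-cz/2}$ is the heat semigroup multiplied by $e^{-c^2t/4}$. As $f$ is Lipschitz, Picard iteration in Duhamel's formula converges on bounded time intervals, both in $L^\infty$ and in $L^2_c$. This gives the unique solution $u$ of \eqref{Pt}, and the usual comparison principle holds.

For the regularity of $u$ we quote a standard fact \cite[Section 4.3]{CH}. Let $A$ generate a contraction semigroup on a Hilbert space $X$, and let $N:X\to X$ be $L$-Lipschitz. Then a mild solution of $v'=Av+N(v)$ with $v(0)\in D(A)$ belongs to $C([0,\infty);D(A))\cap C^1([0,\infty);X)$. Take $X=L^2(\R)$, $A=\partial_{zz}-c^2/4$ and $N(v)=g(\cdot,v)+c^2v/4$. We obtain
\[
v=e^{cz/2}u\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2),
\]
which is the regularity claimed in Theorem \ref{conv}. Moreover, Gronwall's lemma applied to $v(\cdot+h)-v$ gives, as $h\to0$,
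\be\label{growth}
\|v_t(t)\|\le e^{L(t-\tau)}\|v_t(\tau)\|\qquad\text{for }0\le\tau\le t.
\ee

\begin{Lemma}\label{tails}
We have $u\ge0$ and $\sup_{t\ge0}\|v(t)\|<\infty$. For each $\epsilon>0$ there are $t_0>0$ and $\rho>R$ such that $u(t,z)\le\epsilon$ whenever $t\ge t_0$ and $|z|\ge\rho$.
\end{Lemma}

\begin{proof}
By continuity, $f(z,M)\le-\delta M$ for $|z|>R$. So \eqref{flip} and \eqref{fR} provide $M'>M$ and $B>0$ such that
\[
f(z,s)\le-\frac\delta2s+B\,\mathbf 1_{[-R,R]}(z)\qquad\text{for }z\in\R,\ 0\le s\le M'.
\]
By \eqref{f0}, \eqref{fM} and comparison, $0\le u(t)\le M+S(t)u_0\le M+\|u_0\|_{L^1}/\sqrt{4\pi t}$. Hence $u\le M'$ from some time $T$ on. For $t\ge T$, Duhamel's formula then yields
\[
0\le u(t)\le e^{-\delta(t-T)/2}S(t-T)u(T)+\Phi,\qquad
\Phi:=B\int_0^\infty e^{-\delta\tau/2}S(\tau)\mathbf 1_{[-R,R]}\,d\tau.
\]
Both terms are bounded in $L^2_c$, because $S(t)$ is a contraction. The first tends to $0$ uniformly as $t\to+\infty$, and $\Phi(\pm\infty)=0$ by dominated convergence.
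\end{proof}

\begin{Lemma}\label{slow}
As $t\to+\infty$, $\E[v(t)]$ decreases to a finite limit $\E_\infty$ and $\|v_t(t)\|\to0$. Moreover, $v(t)$ is bounded in $H^2(\R)$.
\end{Lemma}

\begin{proof}
Since $\E[v]\ge-\Lambda\|v\|^2/2$, the energy is bounded below by Lemma \ref{tails}. By \eqref{diss} it decreases to a finite limit, and $\int_0^\infty\|v_t\|^2dt<\infty$. Then \eqref{growth} gives
\[
\|v_t(t)\|^2\le e^{2L}\int_{t-1}^t\|v_t(\tau)\|^2d\tau\longrightarrow0.
\]
Finally, $\|v_{zz}\|\le\|v_t\|+\Lambda\|v\|$.
\end{proof}

\subsection{Comparison of the solution at two times}

By \eqref{fR}, $f_s(z,0)\le-\delta$ for $|z|>R$. By \eqref{flip}, we can thus fix $\epsilon>0$ such that
\be\label{mono}
f_s(z,s)\le-\delta/2\qquad\text{for }|z|>R,\ 0\le s\le\epsilon.
\ee
Let $t_0$ and $\rho$ be given by Lemma \ref{tails} for this $\epsilon$, and define
\[
p(t):=v_z(t,-\rho).
\]
Since $H^2(\R)$ embeds in the bounded $C^1$ functions, $p$ is continuous and bounded.

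\begin{Prop}\label{key}
There is $C_0>0$ such that, for all $t,\tau\ge t_0$,
\[
\|v(t)-v(\tau)\|_{H^2}\le C_0\big(|p(t)-p(\tau)|+\|v_t(t)\|+\|v_t(\tau)\|\big).
\]
\end{Prop}

This will follow from an estimate for linear ordinary differential equations.

\begin{Lemma}\label{ode}
Let $q$ be measurable, with $|q|\le\Lambda$ on $\R$ and $q(z)\ge\kappa>0$ for $|z|\ge\rho$. There is a constant $C$, depending only on $\Lambda$, $\kappa$ and $\rho$, such that
\[
\|w\|_{H^2}\le C\big(|w'(-\rho)|+\|w''-qw\|\big)\qquad\text{for all }w\in H^2(\R).
\]
\end{Lemma}

\begin{proof}
Set $h=qw-w''$, $m=|w'(-\rho)|+\|h\|$ and $I=(-\infty,-\rho)$. Note that $w(-\rho)^2=2\int_Iww'\le\|w\|_{H^1(I)}^2$. Integrating $hw$ by parts over $I$, we get
\[
\min(1,\kappa)\,\|w\|_{H^1(I)}^2\le\int_I(w'^2+qw^2)=\int_Ihw+w(-\rho)w'(-\rho)\le m\,\|w\|_{H^1(I)}.
\]
Hence $|w(-\rho)|+|w'(-\rho)|\le Cm$. Gronwall's lemma, applied to $w''=qw-h$ with these Cauchy data, gives $|w|\le Cm$ on $[-\rho,\rho]$. Integrating $hw$ by parts over $\R$, we now find
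\[
\int_\R(w'^2+\kappa w^2)\le\int_\R hw+(\Lambda+\kappa)\int_{-\rho}^\rho w^2\le m\|w\|+Cm^2.
\]
Thus $\|w\|_{H^1}\le Cm$, and $\|w''\|\le\Lambda\|w\|+\|h\|\le Cm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{eqv}, the function $w=v(t)-v(\tau)$ satisfies
\be\label{diff}
w''-qw=v_t(t)-v_t(\tau),
\ee
where
\[
q(z)=\frac{c^2}{4}-\int_0^1f_s\big(z,\theta u(t,z)+(1-\theta)u(\tau,z)\big)\,d\theta.
\]
Clearly $|q|\le\Lambda$. For $|z|\ge\rho$, both $u(t,z)$ and $u(\tau,z)$ lie in $[0,\epsilon]$, so $q(z)\ge\delta/2$ by \eqref{mono}. Since $w'(-\rho)=p(t)-p(\tau)$, Lemma \ref{ode} gives the result.
\end{proof}

\subsection{Existence of the limit}

\begin{Prop}\label{pconv}
The function $p(t)$ has a finite limit as $t\to+\infty$.
\end{Prop}

\begin{proof}
Suppose not, and choose $a,b$ with $\liminf p<a<b<\limsup p$. Let $y(t)=\E[v(t)]-\E_\infty$, so that $y'=-\|v_t\|^2$ and $y\to0$. We have $y>0$ at all times, since otherwise $v$, and hence $p$, would eventually be constant.

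Fix $t\ge t_0$ with $p(t)\in[a,b]$. By the intermediate value theorem, there are times $\tau_n\to+\infty$ with $p(\tau_n)=p(t)$. Proposition \ref{key} shows that $w_n=v(t)-v(\tau_n)$ satisfies
\[
\|w_n\|_{H^2}\le C_0\big(\|v_t(t)\|+\|v_t(\tau_n)\|\big).
\]
On the other hand, \eqref{taylor} and \eqref{eqv} give
\[
\E[v(t)]-\E[v(\tau_n)]\le\|v_t(\tau_n)\|\,\|w_n\|+\frac{1+\Lambda}{2}\|w_n\|_{H^1}^2.
\]
Letting $n\to\infty$ and using Lemma \ref{slow}, we obtain $y(t)\le K^2\|v_t(t)\|^2$ with $K^2=(1+\Lambda)C_0^2/2$. Consequently
\be\label{loj}
\|v_t(t)\|\le K\,\frac{\|v_t(t)\|^2}{\sqrt{y(t)}}=-2K\frac{d}{dt}\sqrt{y(t)}
\qquad\text{whenever }t\ge t_0\text{ and }p(t)\in[a,b].
\ee

Now $p$ crosses $[a,b]$ infinitely often. So there are times $t_0\le t_n<t_n'$, with $t_n\to+\infty$, such that $p(t_n)=a$, $p(t_n')=b$ and $a\le p\le b$ on $[t_n,t_n']$. Set $d_n=v(t_n')-v(t_n)$. Integrating \eqref{loj} over $[t_n,t_n']$ gives
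\[
\|d_n\|\le2K\sqrt{y(t_n)}\longrightarrow0.
\]
By \eqref{diff}, we also have $\|d_n''\|\le\Lambda\|d_n\|+\|v_t(t_n')\|+\|v_t(t_n)\|\to0$. Thus $d_n\to0$ in $H^2(\R)$, which contradicts $d_n'(-\rho)=b-a>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By Lemma \ref{slow} and Propositions \ref{key} and \ref{pconv}, $v(t)$ satisfies the Cauchy criterion in $H^2(\R)$ as $t\to+\infty$. Its limit $V$ solves $V''+g(z,V)=0$, because $\|v_t\|\to0$. Therefore $u(t,\cdot)$ converges in $H^2_c$, and in particular pointwise, to $U=e^{-cz/2}V$, and $-U''-cU'=f(z,U)$. Lemma \ref{tails} shows that $U\ge0$ and $U(\pm\infty)=0$. Hence $U$ solves \eqref{S}.
\end{proof}

\section{Discussion}\label{sec:disc}

The convergence proof of \cite{BN} identifies the $\omega$-limit set, parametrizes it and differentiates the parametrization. It also bounds the dimension of the kernel of the linearized operator, and estimates a partial inverse uniformly by a compactness argument. Lemma \ref{ode} replaces all of these steps. Its constant depends only on the bounds for $q$, so it applies directly to the difference quotient in \eqref{diff} and leaves no nonlinear remainder to absorb. In addition, \eqref{loj} is used on one crossing of $[a,b]$ at a time. There is thus no need to trap the solution near an equilibrium.

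For Theorem \ref{waves}, the flow replaces the minimization of $E_c$ and the continuity of the minimum in $c$. A convexity argument replaces the comparison with a KPP problem, and gives a threshold of the familiar KPP form $2\sqrt L$. We do not address the conjecture, stated in \cite{BN}, that a single speed separates existence from non-existence of waves.

Finally, the compact support of $u_0$ was used only through $u_0\in H^2_c\cap L^1\cap L^\infty$. Theorem \ref{conv} therefore holds for all nonnegative data in this class.

\end{document}
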